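# A short proof of the Goodman–den Hollander theorem on holes in a Brownian porous medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goodman and den Hollander found the large deviations of the capacity and shape of the largest hole left by a Wiener sausage on the torus in dimension $d\ge3$. We give a short proof of this result and of its companions on the number and absence of holes. The proof rests on a Rayleigh quotient estimate and one supermartingale, and uses no excursions, lattice animals or couplings. It also allows smaller sausage radii, down to a power of $\log\log t$ above the local scale.

## 1. The theorem

Let $W$ be Brownian motion on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, $d\ge3$. Balls $B(x,a)$ are closed, and $E_a=\bigcup_{x\in E}B(x,a)$. Put
$$\kappa_d=\frac{2\pi^{d/2}}{\Gamma(d/2-1)},\qquad G(s)=\frac1{\kappa_ds^{d-2}},\qquad \langle\mu,\nu\rangle=\iint G(|x-y|)\,\mu(dx)\,\nu(dy).$$
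For $E\subset\mathbb R^d$, the capacity is $\operatorname{Cap}E=1/\inf\langle\mu,\mu\rangle$, the infimum being over probability measures on $E$. Thus $\operatorname{Cap}B(0,a)=\kappa_da^{d-2}$. Set
$$\varphi=\Big(\frac{d\log t}{(d-2)\kappa_d\,t}\Big)^{1/(d-2)},\qquad J(\kappa)=\frac d{d-2}\Big(1-\frac\kappa{\kappa_d}\Big).$$

Given $\rho=\rho(t)$, the *vacant set* is the complement of the sausage $(W[0,t])_\rho$. Its components are called *holes*. The capacity of a hole is that of a component of its preimage in $\mathbb R^d$. Let $\kappa^*$ be the supremum of the capacities of the holes.

A hole $H$ has *shape* $(E,\delta)$ if $x+\varphi E\subset H\subset x+\varphi E_\delta$ for some $x$.

**Theorem.** *Suppose that, as $t\to\infty$,*
$$\rho/\varphi\to0,\qquad t\rho^{d-2}/(\log\log t)^3\to\infty.\tag{1}$$

**(a)** *The variables $\kappa^*/\varphi^{d-2}$ satisfy the large deviation principle on $[0,\infty]$ with speed $\log t$. The rate function is $-J$ on $[\kappa_d,\infty)$ and $\infty$ elsewhere.*

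**(b)** *Let $0\le\kappa<\kappa_d$. Let $\chi$ count the holes that have capacity at least $\kappa\varphi^{d-2}$ and contain a ball of radius $\rho$. Then $\log\chi/\log t\to J(\kappa)$ in probability.*

**(c)** *If $E$ is compact and $\operatorname{Cap}E<\kappa_d$, then*
$$\mathbb P(\text{no translate of }\varphi E\text{ is vacant})\le\exp\big(-t^{J(\operatorname{Cap}E)+o(1)}\big).$$
*This part needs only $0\le\rho=o(\varphi)$.*

**(d)** *Let $E\ne\emptyset$ be compact and connected, with connected complement, and let $\delta>0$.*

- *If $\operatorname{Cap}E\ge\kappa_d$, the probability that some hole of shape $(E,\delta)$ has strictly larger capacity than every other hole is $t^{J(\operatorname{Cap}E)+o(1)}$.*
- *If $\operatorname{Cap}E<\kappa_d$, the number $\chi'$ of holes of shape $(E,\delta)$ satisfies $\log\chi'/\log t\to J(\operatorname{Cap}E)$ in probability.*

### Previous work

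Dembo, Peres and Rosen [DPR] proved the law of large numbers for the $\varepsilon$-cover time, and hence for the radius of the largest unvisited ball. Parts (a)–(d) are Theorems 1.1–1.4 of Goodman and den Hollander [GH]. They assume
$$\varphi(\log t)^{-1/d}\ll\rho\ll\varphi,$$
which gives $t\rho^{d-2}\gg(\log t)^{2/d}$ and so implies (1). I know of no other proof of their theorems.

For random walk on the discrete torus, there are related results on late points [PRS] and on early covering [LSX]. These use couplings with random interlacements.

### What is new

The main contribution is the proof, which makes the following replacements.

| Task | In [GH] | Here |
|---|---|---|
| Probability of avoiding a set | Concentration of excursion counts from [DPR], and estimates for conditioned excursions | A Rayleigh quotient (§3) |
| Union over all shapes | Lattice animals and an isoperimetric inequality | A few points of low energy (§4) |
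| Stretched exponential bound | Conditional independence of excursions, a modified clock, and projection to a smaller torus | One supermartingale (§5) |
| Shape of the largest hole | Approximation by cubes, cone estimates, and forced covering of a shell | A small ball attached by a segment (§6) |

The range (1) is also new. In [GH, §1.6.2] the authors ask whether $\rho$ can be lowered towards $t^{-1/(d-2)}$. Condition (1) reaches that scale up to a power of $\log\log t$.

Part (a) is complete at the end of §5. The appendix treats a side case of the count $\chi'$. In [GH], the upper bound on $\chi'$ is deduced from (b), which counts only holes containing a ball of radius $\rho$. When $E$ has empty interior, a further argument is needed. The appendix supplies it and is used nowhere else.

**Credit for ideas.** The use of separated translates, and of small balls to seal a hole, comes from [GH]. The relation between capacity and the principal eigenvalue is classical (see [RT]), as is the spectral approach to stationary hitting times [AB]. Section 4 uses the idea of Fekete's transfinite diameter; compare the random extraction of subsets in [AS]. The harmonic sum in §5 is suggested by Matthews' method [M].

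## 2. Units and standard facts

Dilate space by $1/\varphi$ and time by $1/\varphi^2$. **We use these units from now on**, for $\kappa^*$ as well. The torus $\mathbb T$ now has side $1/\varphi$, and $|x-y|$ denotes its distance. Its volume $V$, the time horizon $T$ and the sausage radius $r$ are
$$V=\varphi^{-d},\qquad T=uV,\qquad r=\rho/\varphi,\qquad\text{where }u=t\varphi^{d-2}=\frac{d\log t}{(d-2)\kappa_d}.$$
We have
$$V=e^{u(\kappa_d+o(1))},\qquad t^{J(\kappa)}=e^{u(\kappa_d-\kappa)},\qquad u\varphi^{d-2}\to0.$$
Condition (1) says that $r\to0$ and $ur^{d-2}/\log^3u\to\infty$. In particular, $r\ge1/u$ for large $t$.

The theorem is invariant under translation, so we start $W$ from the uniform distribution. A set is *unhit* if it misses $W[0,T]$. Throughout, $t$ is large, and $c,C$ denote positive constants independent of $t$.

We use the following textbook facts [PS, L, FOT]. Write $\mathcal D(\psi)=\frac12\int|\nabla\psi|^2$.

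1. A compact $K\subset\mathbb R^d$ carries an equilibrium measure $\mu_K$, whose mass and energy $\langle\mu_K,\mu_K\rangle$ both equal $\operatorname{Cap}K$. Its potential $h_K=G*\mu_K$ is the probability that Brownian motion in $\mathbb R^d$ hits $K$ at a positive time. Also $\mathcal D(h_K)=\operatorname{Cap}K$.
2. As $a\downarrow0$, we have $\operatorname{Cap}K_a\downarrow\operatorname{Cap}K$, and $h_{K_a}\downarrow h_K$ off $K$. Adding a segment to $K$ does not change its capacity.
3. The uniform probability measure on $\partial B(z,a)$ has potential $G(\max(|y-z|,a))$ at $y$.
4. Brownian motion killed on a compact $K\subset\mathbb T$ has a self-adjoint semigroup $P^K_s$, with quadratic form $\mathcal D$ on $H_0^1(\mathbb T\setminus K)$.
5. The mean-zero Green function $g$ of $\mathbb T$ solves $-\frac12\Delta g=\delta_0-1/V$ and satisfies $g(x)\le G(|x|)+C\varphi^{d-2}$. With $\bar\psi$ the mean of $\psi$, Poincaré's inequality reads
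$$V^{-1}\|\psi\|_2^2\le\bar\psi^2+C\varphi^{d-2}\mathcal D(\psi).$$
Both bounds follow from the unit torus by scaling.

## 3. The probability of avoiding a set

For a measure $\nu$ of mass $|\nu|$ and finite energy, put
$$\mathcal G(\nu)=2|\nu|-\langle\nu,\nu\rangle.$$
Then $\mathcal G(\mu_K)=\operatorname{Cap}K$ and
$$\mathcal G(\mu+\nu)=\mathcal G(\mu)+\mathcal G(\nu)-2\langle\mu,\nu\rangle.\tag{2}$$
The elementary inequality
$$1/x\ge2m-m^2x\qquad(x>0)\tag{3}$$
shows that $\mathcal G(\nu)\le\operatorname{Cap}(\operatorname{supp}\nu)$ for measures on $\mathbb R^d$.

**Lemma 1.** *Fix $L<\infty$. Uniformly over measures $\nu$ on $\mathbb T$ of mass at most $L$,*
$$\mathbb P(\operatorname{supp}\nu\text{ is unhit})\le(1+o(1))\,e^{-u\mathcal G(\nu)}.\tag{4}$$
*Uniformly over compact $K\subset B(0,L)$ and $x\in\mathbb T$,*
$$\mathbb P(x+K\text{ is unhit})=(1+o(1))\,e^{-u\operatorname{Cap}K}.\tag{5}$$

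*Proof.* A compact set $K$ is unhit with probability $V^{-1}\int P_T^K1$.

For (4), let $K=\operatorname{supp}\nu$ and $\mu=\nu/|\nu|$. If $\psi\in C_c^\infty(\mathbb T\setminus K)$, then
$$\tfrac12\int\nabla\psi\cdot\nabla(g*\mu)=\int\psi\,d\mu-\bar\psi=-\bar\psi.$$
Moreover $\mathcal D(g*\mu)=\int g*\mu\,d\mu\le\langle\mu,\mu\rangle+C\varphi^{d-2}$. The Cauchy–Schwarz and Poincaré inequalities therefore give
$$V^{-1}\|\psi\|_2^2\le\big(\langle\mu,\mu\rangle+C\varphi^{d-2}\big)\mathcal D(\psi).$$
This bounds the spectrum of the killed motion from below. Using (3) with $m=|\nu|$, we get
$$V^{-1}\int P_T^K1\le\|P_T^K\|\le\exp\Big(-\frac u{\langle\mu,\mu\rangle+C\varphi^{d-2}}\Big)\le e^{-u\mathcal G(\nu)+CL^2u\varphi^{d-2}}.$$
This proves (4). Taking $\nu=\mu_K$ gives the upper bound in (5).

For the lower bound take $x=0$. Let $h=h_{K_a}$ with $0<a<1$, and let $Q=B(0,1/(4\varphi))$. Outside $Q$ we have $h\le\beta:=C\varphi^{d-2}$. Hence
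$$\psi=\min\Big(1,\frac{1-h}{1-\beta}\Big)$$
equals $1$ outside $Q$ and defines a function on $\mathbb T$. It vanishes near $K$, and
$$\mathcal D(\psi)\le\frac{\operatorname{Cap}K_a}{(1-\beta)^2},\qquad\|\psi\|_2^2\ge V-2\int_Qh\ge V(1-C\varphi^{d-2}).$$
Since $0\le\psi\le1$, Jensen's inequality for the spectral measure of $\psi$ gives
$$\int P_T^K1\ge\int\psi P_T^K\psi\ge\|\psi\|_2^2\exp\big(-T\mathcal D(\psi)/\|\psi\|_2^2\big).$$
Let $a\downarrow0$ and use $u\varphi^{d-2}\to0$. ∎

Fix a maximal $u^2$-separated set $X\subset\mathbb T$. It has $e^{u(\kappa_d+o(1))}$ points.

**Lemma 2.** *Let $K=K(t)\subset B(0,L)$ be compact, with $\operatorname{Cap}K\to\kappa$. Let $A_x\subset\{x+K\text{ is unhit}\}$ be events of probability $(1+o(1))e^{-u\operatorname{Cap}K}$, uniformly in $x\in X$. Put $Y=\sum_{x\in X}1_{A_x}$.*

- *If $\kappa\ge\kappa_d$, then $\mathbb P(Y\ge1)\ge t^{J(\kappa)+o(1)}$.*
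- *If $\kappa<\kappa_d$, then $\log Y/\log t\to J(\kappa)$ in probability.*

*Proof.* We have $\mathbb EY=t^{J(\kappa)+o(1)}$. For distinct $x,y\in X$, (2) gives
$$\mathcal G(\mu_{x+K}+\mu_{y+K})\ge2\operatorname{Cap}K-Cu^{-2}.$$
By (4), it follows that $\mathbb EY^2\le\mathbb EY+(1+o(1))(\mathbb EY)^2$. In the first case use $\mathbb P(Y\ge1)\ge(\mathbb EY)^2/\mathbb EY^2$. In the second use Chebyshev's inequality. ∎

## 4. All holes at once

**Lemma 3.** *Fix $\kappa>0$. There is a deterministic family $\mathcal M$ of at most $e^{u(\kappa_d+o(1))}$ measures on $\mathbb T$ with the following properties.*

- *Each $\nu\in\mathcal M$ has mass $\kappa$, and $\mathcal G(\nu)\ge\kappa-o(1)$ uniformly.*
- *If $H$ is a hole of capacity at least $\kappa$ and $y\in H$, then some $\nu\in\mathcal M$ is supported in the unhit set $H_r\cap B(y,2u)$.*

*Proof.* Let $k=\lfloor u/\log^2u\rfloor$, so that $kr^{d-2}\to\infty$ and $k\log u=o(u)$. Let $\Lambda$ be a maximal $u^{-2}$-separated subset of $\mathbb T$. Write $\sigma_z$ for the uniform probability measure on $\partial B(z,r/2)$.

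Let $\mathcal M$ consist of the measures
$$\nu=\frac\kappa k\sum_{i=1}^k\sigma_{z_i},\qquad z_i\in\Lambda,\quad|z_i-z_1|\le3u,$$
that satisfy
$$\langle\nu,\nu\rangle\le\frac{\kappa^2G(r/2)}k+(1+4/u)^{d-2}\kappa.\tag{6}$$
The right side is $\kappa+o(1)$, which gives the first property. Also
$$|\mathcal M|\le CVu^{2d}(Cu^{3d})^k=e^{u(\kappa_d+o(1))}.$$

Given $H$ and $y$, lift them to a component $U\subset\mathbb R^d$ and a point $y\in U$. We claim that there are $y_1,\dots,y_k\in U\cap B(y,u)$ with
$$\sum_{i\ne j}G(|y_i-y_j|)\le k^2/\kappa.\tag{7}$$
If $U\subset B(y,u)$, sample the points independently from a probability measure on $U$ of energy at most $k/((k-1)\kappa)$. Then (7) holds in expectation, and hence for some outcome. Otherwise, connectedness provides points $y_i\in U$ with $|y_i-y|=iu/k$. Their mutual distances are at least $u/k\to\infty$, so (7) holds again.

Project to $\mathbb T$ and choose $z_i\in\Lambda$ with $|z_i-y_i|\le u^{-2}\le r/u$. Then $\sigma_{z_i}$ is supported in $B(y_i,r)$. By Fact 3, $\langle\sigma_{z_i},\sigma_{z_i}\rangle=G(r/2)$, and for $i\ne j$,
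$$\langle\sigma_{z_i},\sigma_{z_j}\rangle\le G\big(\max(|z_i-z_j|,r/2)\big)\le(1+4/u)^{d-2}G(|y_i-y_j|).$$
Together with (7), this gives (6). ∎

By (4), the expected number of $\nu\in\mathcal M$ with unhit support is at most $t^{J(\kappa)+o(1)}$. A given $\nu$ is supported in $B(y,2u)$ only for $y$ in a set of volume at most $Cu^d$. Therefore
$$\mathbb P(\text{some hole has capacity}\ge\kappa)\le t^{J(\kappa)+o(1)},\tag{8}$$
$$\mathbb E\big[\text{total volume of the holes of capacity}\ge\kappa\big]\le t^{J(\kappa)+o(1)}.\tag{9}$$
The bound (9) also holds, trivially, for $\kappa=0$.

## 5. Proof of (c) and (a)

### Proof of (c)

The idea is as follows. In a cube of side $\ell$ containing $j$ unhit targets of capacity $\kappa$, the motion hits a new target at rate about $j\kappa/\ell^d$. Each hit lowers $1+\frac12+\dots+\frac1j$ by $1/j$. So the total of these harmonic sums over all cubes falls at rate at most about $\kappa/\ell^d$, wherever the motion spends its time.

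**Targets.** Fix $b\in(\operatorname{Cap}E,\kappa_d)$. Choose $a,\varepsilon>0$ so that $\kappa:=\operatorname{Cap}E_{2a}$ satisfies
$$(1+\varepsilon)\kappa<(1-\varepsilon)b.$$
Put $K=E_a$, which contains $E_r$ for large $t$.

Divide $\mathbb T$ into $m=\lceil e^{u(\kappa_d-b)/d}\rceil^d$ equal cubes, of side $\ell$. Divide each cube into
$$n=\lfloor\ell/u\rfloor^d=e^{u(b+o(1))}$$
equal subcubes. The *targets* are the sets $x+K$, where $x$ is the centre of a subcube. Distinct centres are at distance at least $u$. It suffices to bound the probability that every target is hit by time $T$.

**A test function.** Mollifying $\mu_{E_{2a}}$ gives a smooth, compactly supported density $\mu$ of mass $\kappa$. Its potential $h$ is at most $1$, tends to $0$ at infinity, and equals $1$ on $K$ if the mollifier is narrow enough. Let $Q=B(0,u\ell)$ and
$$f=h-h*\frac{1_Q}{|Q|}.$$
Since $h$ is superharmonic, $0\le f\le h$. By the mean value property, $f$ vanishes outside $B(0,u\ell+C)$. As $u\ell=o(1/\varphi)$, we may regard $f$ as a function on $\mathbb T$. It satisfies
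$$f\ge1-o(1)\ \text{ on }K,\qquad\tfrac12\Delta f=\mu*\frac{1_Q}{|Q|}-\mu\le\frac\kappa{|Q|}.$$

Let $S_i(s)$ be the set of centres of the targets in cube $i$ that have not been hit by time $s$. Define
$$\psi_s(y)=\sum_{i=1}^m\frac1{|S_i(s)|}\sum_{x\in S_i(s)}f(y-x),\qquad\Phi_s=\sum_{i=1}^m\sum_{j=1}^{|S_i(s)|}\frac1j,$$
where cubes with $S_i(s)=\emptyset$ contribute zero. A ball of radius $u\ell+C$ meets at most $(1+o(1))|Q|/\ell^d$ cubes. Hence, whatever the sets $S_i(s)$ are,
$$0\le\psi_s\le Cu^d,\qquad\tfrac12\Delta\psi_s\le(1+\varepsilon)\kappa/\ell^d.\tag{10}$$

**The supermartingale.** Put $\theta=u^{-d-1}$ and
$$Z_s=\big(1+\theta\psi_s(W_s)\big)\exp\Big(-\theta(1-\varepsilon)\Phi_s-\theta(1+\varepsilon)\kappa s/\ell^d\Big).$$
Between hits, $Z$ has nonpositive drift by Itô's formula and (10).

Now suppose that a new target is hit, in a cube that had $j$ unhit targets. At that moment its term $f(W_s-x)$ is at least $1-o(1)$. The terms of the other $j-1$ targets have sum $F\le(j-1)\,o(1)$. Thus $\psi_s(W_s)$ falls by at least
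$$\frac{1-o(1)}j-\frac F{j(j-1)}\ge\frac{1-o(1)}j,$$
where the $F$ term is absent if $j=1$. Since $\theta\psi_s=o(1)$, the logarithm of the first factor of $Z$ falls by at least $\theta(1-o(1))/j$. The logarithm of the second factor rises by only $\theta(1-\varepsilon)/j$.

All these errors are uniform, so for large $t$ every jump of $Z$ is downward. There are at most $mn$ jumps, and $Z$ is a supermartingale.

Treat a target containing $W_0$ as hit at time $0$. Before any hit, $\Phi\ge m\log n$, so
$$\mathbb EZ_T\le2e^{-\theta(1-\varepsilon)m\log n}.$$
If all targets are hit, then $Z_T=e^{-\theta(1+\varepsilon)\kappa um}$, because $T/\ell^d=um$. By Markov's inequality,
$$\mathbb P(\text{all targets are hit})\le2\exp\Big(-\theta m\big[(1-\varepsilon)\log n-(1+\varepsilon)\kappa u\big]\Big).$$
The bracket is at least $cu$, and $\theta m=t^{J(b)+o(1)}$. Letting $b\downarrow\operatorname{Cap}E$ proves (c). ∎

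### Proof of (a)

If $\kappa<\kappa_d$, apply (c) to a ball with capacity in $(\kappa,\kappa_d)$. It shows that $\mathbb P(\kappa^*\le\kappa)$ decays faster than every power of $t$.

If $\kappa\ge\kappa_d$, apply Lemma 2 to $K=E_r$, where $E$ is a ball of capacity $\kappa$, with $A_x=\{x+K\text{ is unhit}\}$. Together with (8) and the continuity of $J$, this gives
$$\mathbb P(\kappa^*\ge\kappa)=t^{J(\kappa)+o(1)}.$$
These two tail estimates give the upper bound for closed sets. Since $J$ is strictly decreasing, subtraction gives $\mathbb P(\kappa\le\kappa^*<\kappa')=t^{J(\kappa)+o(1)}$ whenever $\kappa'>\kappa\ge\kappa_d$. This gives the lower bound for open sets. ∎

## 6. Proof of (b) and (d)

**Upper bounds.** The upper bound on the probability in (d) is (8). Since $r\ge1/u$, the upper bound in (b) follows from (9) and Markov's inequality. So does the upper bound on $\chi'$ when $E$ has an interior point. The appendix treats $\chi'$ for the other sets $E$.

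For the lower bounds we use one consequence of (2). If $K$ and $B$ are compact, $a>0$, and $h_K\le1-a$ on $B$, then
$$\mathcal G(\mu_K+a\mu_B)\ge\operatorname{Cap}K+a^2\operatorname{Cap}B.\tag{11}$$

**Step 1: attach a ball to $E$.** This step will prevent a thin hole wrapped around $E$ from having larger capacity than the hole containing $E$.

Write $y=(y_1,y')\in\mathbb R\times\mathbb R^{d-1}$. Translate $E$ so that $0\in E\subset\{y_1\le0\}$. For small $w\in(0,\min(1,\delta/5))$, put
$$S=E\cup[0,2we_1]\cup B(3we_1,w),\qquad\kappa=\operatorname{Cap}S,\qquad K=S_{2r}.$$
Both $S$ and its complement are connected, and $S_w\subset E_\delta$. Also $\kappa\to\operatorname{Cap}E$ as $w\downarrow0$.

Fix a small $\eta\in(0,w)$ and a large $L$ with $S_w\subset B(0,L/2)$. Both are specified in Step 4. Define the *wall*
$$\Sigma=\{y\in B(0,L):\operatorname{dist}(y,S)\ge\eta\}\ \cup\ \{y\in B(0,L):y_1=w,\ |y'|\ge2.2r\}.$$
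Cover $\Sigma$ by at most $Cr^{-d}\le Cu^d$ *test balls* of radius $r/10$, centred in $\Sigma$.

**Step 2: the test balls are hit.** We claim that
$$h_K\le1-c/\log u\quad\text{on every test ball.}\tag{12}$$

By the maximum principle, $h_S<1$ off $S$. By Fact 2 and Dini's theorem, $h_K\to h_S$ uniformly on compact sets disjoint from $S$. This proves (12) for balls centred in the first part of $\Sigma$.

For the second part, start a Brownian motion $(\xi_1,\xi')$ in $\mathbb R^d$ at a point $y$ of a test ball, so that $|y'|\ge2.1r$. Within the slab $\{|y_1-w|\le w/2\}$, the set $K$ is the cylinder $\{|y'|\le2r\}$. Let $\tau$ be the exit time of $|\xi'|$ from $(2r,2L)$, and let $q=\mathbb P(|\xi'_\tau|=2L)$.

The function $\log|y'|$ is subharmonic in $\mathbb R^{d-1}$. Optional stopping gives
$$q\ge\frac{\log1.05}{\log(L/r)}\ge\frac c{\log u},\qquad(d-1)\,\mathbb E\tau=\mathbb E|\xi'_\tau|^2-|y'|^2\le4L^2q.$$
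So with probability at least $q/2$, the exit is at $2L$ and occurs by time $4L^2$. Independently, $\xi_1$ stays in the slab until time $4L^2$ with probability at least $c$. From distance at least $2L$, the motion avoids $B(0,L)$ forever with probability at least $1/2$. This proves (12).

Let $A_0$ be the event that $K$ is unhit and every test ball is hit, and let $A_x$ be its translate by $x$. Put $p=e^{-u\operatorname{Cap}K}$. By (4), (11) and (12), the probability that $K$ and some test ball are both unhit is at most
$$Cu^d\,p\,\exp\big(-cur^{d-2}/\log^2u\big)=o(p).$$
By (5), therefore, $\mathbb P(A_x)=(1+o(1))p$.

**Step 3: the counts.** On $A_0$, every point within $r/2$ of $\Sigma$ lies in the sausage. Hence every hole meeting $B(0,L)$ lies in $S_\eta$. Since $S_{2r}$ is unhit, the connected set $S_r$ lies in a single hole $H$. This hole has shape $(E,\delta)$, has capacity at least $\kappa$, and contains a ball of radius $r$.

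Distinct $x\in X$ give distinct holes. If $\operatorname{Cap}E<\kappa_d$, apply Lemma 2 and let $w\downarrow0$ to get the lower bound on $\chi'$. Taking $E$ to be a ball of the prescribed capacity, or a point, gives the lower bound in (b).

**Step 4: the hole $H$ is the largest.** Now suppose $\operatorname{Cap}E\ge\kappa_d$. Since $h_E<1$ on $B(3we_1,w)$, (11) gives $\kappa>\operatorname{Cap}E\ge\kappa_d$.

First consider the other holes meeting $B(0,L)$. On $A_0$, none of them meets the plane $\{y_1=w\}$. Indeed, a vacant point $y\in B(0,L)$ on this plane satisfies $|y-v|\le\sqrt3\,r$, where $v=we_1\in H$, because $2.2-\sqrt3<1/2$. Every point $z$ of the lifted path has $|y-z|>r$ and $|v-z|>2r$. For $0\le s\le1$ it follows that
$$|(1-s)y+sv-z|^2=(1-s)|y-z|^2+s|v-z|^2-s(1-s)|y-v|^2>r^2.$$
So the segment $[y,v]$ is vacant, and $y\in H$.

Each of these other holes therefore lies in $S_\eta\cap\{y_1\le w\}$ or in $S_\eta\cap\{y_1\ge w\}$. As $\eta\downarrow0$, the capacities of these two sets tend to $\operatorname{Cap}E$ and $\kappa_dw^{d-2}$. Choose $\eta$ so that both capacities are less than $\kappa$.

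Next consider a hole of capacity at least $\kappa$ that misses $B(0,L)$. Lemma 3 gives a measure $\nu\in\mathcal M$ whose support is unhit and lies at distance at least $L/3$ from $K$. By (2),
$$\mathcal G(\mu_K+\nu)\ge\operatorname{Cap}K+\kappa-2\kappa^2G(L/3)-o(1).$$
Sum (4) over such $\nu$. The probability that $K$ is unhit and such a hole exists is at most
$$p\,\exp\Big(u\big[\kappa_d-\kappa+2\kappa^2G(L/3)+o(1)\big]\Big).$$
Since $\kappa>\kappa_d$, we can choose $L$ so that this is $o(p)$.

Remove this event from $A_0$, and its translates from the $A_x$. Lemma 2 still applies. On each remaining event, a hole of shape $(E,\delta)$ has capacity at least $\kappa$, and every other hole has capacity less than $\kappa$. The probability in (d) is thus at least $t^{J(\kappa)+o(1)}$. Let $w\downarrow0$. ∎

## Appendix. The upper bound on $\chi'$ when $E$ has empty interior

The *depth* of a hole $H$ is $\max_H\operatorname{dist}(\cdot,W[0,T])-r$. Fix $\gamma>0$, put $\varepsilon_0=e^{-\gamma u}$, and call a hole *shallow* if its depth is at most $\varepsilon_0$.

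Every other hole contains a ball of radius $\varepsilon_0$. By (9), such holes contribute at most $t^{J(\operatorname{Cap}E)+o(1)}e^{d\gamma u}$ to $\mathbb E\chi'$. Since $\gamma$ is arbitrary, only the shallow holes remain.

**Case 1: $E$ is not a point.** We show that, with probability tending to one, no shallow hole contains a translate of $E$.

Fix distinct points $v_1,\dots,v_j\in E$, and an $\varepsilon_0$-net of $\mathbb T$ with at most $CV\varepsilon_0^{-d}$ points. Suppose that $x+E$ lies in a shallow hole, and let $z$ be a net point nearest to $x$. Then the path hits every ball $B(z+v_i,r+2\varepsilon_0)$ and no ball $B(z+v_i,r-\varepsilon_0)$.

The balls $B(z+v_i,2r)$ are disjoint. So between each two successive first visits, the path must reach distance $2r$ from the centre just approached without hitting the inner ball. By the strong Markov property, each such escape has conditional probability at most $C\varepsilon_0/r$. The total probability is at most
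$$CV\varepsilon_0^{-d}(C\varepsilon_0/r)^{j-1},$$
which tends to zero for large fixed $j$.

**Case 2: $E$ is a point.** Since $V=t^{J(0)+o(1)}$, it suffices to show that there are at most $V$ shallow holes with probability tending to one. We count empty spheres through sampled points of the path, much as one counts faces of the convex hull of a random walk [B].

Let $\varepsilon=2^{-i}\varepsilon_0$ with $i\ge1$, and let $\lambda=\log(1/\varepsilon)$. Write $\lesssim$ for inequality up to a factor $\lambda^C$, with $C$ independent of $i$ and $t$. In particular $u\lesssim1$ and $1/r\lesssim1$.

Sample $W$ at the multiples of a step $\tau\asymp\varepsilon^3$ that divides $T$. Since $T/\tau\le e^{C\lambda}$, Gaussian tail bounds show that the following hold for all $i$ with probability $1-o(1)$:

- every path point is within $\omega=\lambda\sqrt\tau<\varepsilon$ of a sample point;
- sample points separated by time $a$ are within distance $\lambda\sqrt a$.

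We work on this event.

Take a hole of depth in $(\varepsilon,2\varepsilon]$, and maximize the distance to the sample points over its closure. This distance is at most $r+\omega$ on the boundary. So the maximum $R\in(r,r+3\varepsilon]$ is attained at an interior point $y$.

The sample points nearest to $y$ do not lie in a hyperplane, since moving $y$ away from that hyperplane would increase the distance. Thus $y$ is the circumcentre of $d+1$ affinely independent sample points, with times $s_0<\dots<s_d$. The whole path avoids the open ball $O$ of radius $R-\omega$ about $y$. Distinct holes give distinct tuples of times.

Fix a tuple, and put $a_j=s_j-s_{j-1}$ and $\bar s=\min(\max(s,\tau),1)$. By the gambler's ruin estimate, a motion started at distance $\omega$ from $O$ avoids $O$ for time $s$ with probability at most
$$\min\Big(1,\frac{C\omega}{\min(\sqrt s,r)}\Big)\lesssim\sqrt{\tau/\bar s}.$$
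Split a time interval of length $a$ into thirds. Use this bound on the outer thirds, by reversibility, and the free heat kernel bound on the middle third. The transition density between two such points, for the motion killed in $O$, is then
$$\lesssim(\tau/\bar a)(a^{-d/2}+V^{-1}).$$

The $d$ increments between the chosen sample points lie in a product of balls of radii $\lambda\sqrt{\bar a_j}$, since they are also at most $2R\le1$. The circumradius is homogeneous of degree one in these increments. By polar coordinates in $\mathbb R^{d^2}$, the constraint $R\in(r,r+3\varepsilon]$ retains at most a fraction $3d^2\varepsilon/r$ of the volume of that product.

Integrating over the positions, the tuple occurs with probability
$$\lesssim\ \varepsilon\,\frac{\tau}{\sqrt{\bar s_0\,\overline{T-s_d}}}\ \prod_{j=1}^d\tau\,\bar a_j^{\,d/2-1}\big(a_j^{-d/2}+V^{-1}\big).$$
For fixed $a_1,\dots,a_d$, Cauchy–Schwarz bounds the sum of the fraction over $s_0$ by $\sum_s\tau/\bar s\lesssim V$. Each factor of the product has sum over $a_j$ at most $C(\log(1/\tau)+u)\lesssim1$.

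The expected number of tuples is therefore at most $\lambda^C\varepsilon V$. Summing over $i\ge1$ gives $o(V)$, and Markov's inequality finishes the proof. ∎

## References

- [AB] D. Aldous and M. Brown, Inequalities for rare events in time-reversible Markov chains I, in *Stochastic Inequalities*, IMS Lecture Notes 22 (1992), 1–16.
- [AS] A. Asselah and B. Schapira, Extracting subsets maximizing capacity and folding of random walks, arXiv:2003.03073.
- [B] G. Baxter, A combinatorial lemma for complex numbers, *Ann. Math. Statist.* 32 (1961), 901–904.
- [DPR] A. Dembo, Y. Peres and J. Rosen, Brownian motion on compact manifolds: cover time and late points, *Electron. J. Probab.* 8 (2003), no. 15.
- [FOT] M. Fukushima, Y. Oshima and M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, de Gruyter, 1994.
- [GH] J. Goodman and F. den Hollander, Extremal geometry of a Brownian porous medium, *Probab. Theory Related Fields* 160 (2014), 127–174; arXiv:1211.3630.
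- [L] N. S. Landkof, *Foundations of Modern Potential Theory*, Springer, 1972.
- [LSX] X. Li, J. Shi and Q. Xu, Large deviations of cover time of tori in dimensions $d\ge3$, arXiv:2411.16398.
- [M] P. Matthews, Covering problems for Brownian motion on spheres, *Ann. Probab.* 16 (1988), 189–199.
- [PRS] A. Prévost, P.-F. Rodriguez and P. Sousi, Phase transition for the late points of random walk, arXiv:2309.03192.
- [PS] S. Port and C. Stone, *Brownian Motion and Classical Potential Theory*, Academic Press, 1978.
- [RT] J. Rauch and M. Taylor, Potential and scattering theory on wildly perturbed domains, *J. Funct. Anal.* 18 (1975), 27–59.
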